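\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\begin{center}
\Large \textbf{Unpredictable functions from the logistic map: all parameters, all orbits and all kernels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

\begin{center}
\textbf{Abstract}
\end{center}

\noindent
Akhmet and Fen obtained an unpredictable function by convolving an exponential kernel with a relay function. The switching moments follow a specially built orbit of the logistic map with $\mu\in[3+(2/3)^{1/2},4]$. We determine exactly when this construction works, for all parameters, all orbits and all integrable kernels. Unless the kernel annihilates the jump of the relay, the convolution is unpredictable if and only if the orbit is Poisson stable and not almost periodic. Such orbits exist precisely when $\mu$ exceeds the Feigenbaum parameter. The Fourier transform of the kernel is allowed to vanish outside an arbitrarily narrow band. The proof rests on a uniqueness theorem for pairs of orbits whose relay functions differ by a function with a spectral gap. We show that the result fails for general unpredictable switching sequences, and we apply it to differential equations.

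\vspace{0.2cm}

\noindent \textbf{Keywords:} Poincar\'e chaos; Unpredictable function; Logistic map; Relay function; Spectral gap.

\section{Introduction}

A Poisson stable motion comes back arbitrarily close to its initial state. Akhmet and Fen \cite{AF16} call it \textit{unpredictable} if, along a sequence of such returns, the motion and its shifted copy later separate by a fixed distance. One motion of this kind makes the dynamics on its closure sensitive, which is the phenomenon named \textit{Poincar\'e chaos}. The notion has since been studied for general semiflows \cite{Miller,TD} and for many classes of equations.

Existence theorems for equations need an unpredictable input, and a basic supply of inputs comes from paper \cite{AF17}. For $\mu\in[3+(2/3)^{1/2},4]$, its authors build an orbit $\{\eta_j\}$ of the logistic map from a special symbolic sequence. They let a relay function $\nu$ switch between two values at the moments $j+\eta_j$, and they prove that $\int_{-\infty}^t e^{-\gamma(t-s)}\nu(s)\,ds$ is unpredictable. The same range of parameters is used in the later studies \cite{AFseq,FF}. Unpredictability has been shown to pass to bounded solutions of hyperbolic linear systems \cite{AFTZ}, to those of quasilinear systems with piecewise constant inputs \cite{FF}, and recently to bounded primitives \cite{AT}. In all these cases the equation expresses the input through the output, so a separation of inputs forces a separation of outputs.

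We replace the sufficient conditions of \cite{AF17} by necessary and sufficient ones, and the exponential by an arbitrary integrable kernel. The main result is Theorem \ref{main}. It says that, for every $\mu$ and every kernel which does not annihilate the jump of the relay, the output is unpredictable if and only if the orbit is Poisson stable and not almost periodic. The admissible parameters are exactly those in $(\mu_\infty,4]$, where $\mu_\infty=3.5699\ldots$ is the Feigenbaum parameter, whereas $3+(2/3)^{1/2}=3.8164\ldots$.

The range of parameters follows rather quickly from the classical theory of interval maps. The main difficulty lies with the kernel. Its Fourier transform may vanish on whole intervals, and then no formula recovers the input from the output. The loss is real: by Theorem \ref{sharp}, there is an unpredictable sequence of switching moments which a low-pass kernel turns into a constant. So the proof has to use the logistic equation itself. We show that a loss of unpredictability would produce a bounded solution of the variational equation with a spectral gap. Such a solution must vanish on a half-line, and the gap forbids this.

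Several related results and ideas should be credited. Broomhead, Huke and Muldoon \cite{BHM} proved that \textit{generic} filters of finite order preserve the delay reconstruction of a chaotic system. Arguments which play a spectral gap against limits of shifted sequences are classical in the theory of power series. They go back to Agmon \cite{Agmon}, were developed by Breuer and Simon \cite{BS}, and were applied to typical postcritical orbits of piecewise expanding maps in \cite{BMS}. We also use an idea of Guckenheimer \cite{Gu} on closest returns and an argument of Glasner and Maon \cite{GM} on rigid systems. To our knowledge, a result covering every kernel and every orbit has not been obtained before.

\section{Preliminaries}

We write $\|\cdot\|_\infty$ for the supremum norm and $f_t$ for the translate $f(\cdot+t)$ of a function on $\mathbb R$.

\begin{definition} (\cite{AF17,AFseq}) \label{def}
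A bounded and uniformly continuous function $f:\mathbb R\to\mathbb R^q$ is Poisson stable if there is a sequence $t_n\to\infty$, called a return sequence, such that $f_{t_n}\to f$ uniformly on compact sets. It is unpredictable if there are a return sequence $\{t_n\}$, a number $\epsilon_0>0$ and a sequence $\tau_n\to\infty$ such that $\|f(t_n+\tau_n)-f(\tau_n)\|\ge\epsilon_0$ for all $n$. For bounded sequences indexed by $\mathbb Z$ the definitions are the same, with integers $t_n$ and $\tau_n$.
\end{definition}

\begin{lemma} \label{elem}
Let $f$ be a Poisson stable function or sequence.
\begin{enumerate}
\item[\textbf{(i)}] It has a return sequence consisting of even integers.
\item[\textbf{(ii)}] For fixed $t$, every value of $s\mapsto f(s+t)-f(s)$ is a limit point of this function as $s\to\infty$. In particular, if $f(s+t)-f(s)\to0$ as $s\to\infty$, then $t$ is a period of $f$.
\item[\textbf{(iii)}] It is unpredictable if and only if $\|f(\cdot+t_n)-f\|_\infty\not\to0$ for some return sequence. In particular, it is not unpredictable if it is almost periodic.
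\end{enumerate}
\end{lemma}

\noindent \textbf{Proof.} By a diagonal argument, the limits modulo $2$ of return sequences form a nonempty closed subsemigroup of the compact group $\mathbb R/2\mathbb Z$. Such a subsemigroup contains $0$, and uniform continuity gives (i). For (ii), evaluate the difference at $s+t_n$. The equivalence in (iii) follows from (ii). Finally, the translates of an almost periodic $f$ are precompact in the supremum norm, so its returns are uniform. $\square$

\medskip

By (iii) and uniform continuity, Definition \ref{def} agrees with the definition through the Bebutov system in \cite{AF17}. It also agrees with the later versions \cite{AFseq,AT}, which ask for separation on intervals of a fixed length.

Fix $\mu\in(0,4]$, and let $F(x)=\mu x(1-x)$ on $[0,1]$, with critical point $c=1/2$. An \textit{orbit} is a sequence $\eta\in[0,1]^{\mathbb Z}$ such that
\begin{equation} \label{logistic}
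\eta_{j+1}=F(\eta_j),\quad j\in\mathbb Z.
\end{equation}
The orbits form a compact set $\Omega$ in the product topology, on which the shift $(T\eta)_j=\eta_{j+1}$ acts. Let $\mathcal A$ be the set of points whose iterates converge to a cycle. Let $Y$ be the closure of $[0,1]\setminus\mathcal A$, and let $\Omega_Y$ be the compact shift-invariant set of orbits with all terms in $Y$. If $\eta_0\notin\mathcal A$, then $\eta\in\Omega_Y$. By Lemma \ref{elem}(ii), a Poisson stable orbit with a term in $\mathcal A$ is periodic.

A cycle is repelling if its multiplier has modulus greater than $1$. We use the following classical facts; see \cite[Chapters II and III]{dMvS} and \cite{CE}.

\begin{enumerate}
\item[\textbf{(P1)}] (Absence of wandering intervals, Guckenheimer.) If all iterates of $F$ are monotone on a nondegenerate interval $J$, then $J\subset\mathcal A$.
\item[\textbf{(P2)}] (Singer.) Let $\mu>1$, and suppose that some cycle in $[0,1]$ is not repelling. Then there is an open interval $U\subset\mathcal A$ containing $c$ such that every point of $\mathcal A$ which is not eventually periodic has an iterate in $U$. One takes for $U$ the component of the immediate basin which contains $c$.
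\item[\textbf{(P3)}] (Misiurewicz, Ma\~n\'e.) If all cycles in $[0,1]$ are repelling and $\inf_{n\ge0}|F^n(x)-c|>0$, then $|(F^n)'(x)|\to\infty$.
\item[\textbf{(P4)}] (Minimum principle.) If $(F^n)'$ has no zero on a closed interval, then the minimum of $|(F^n)'|$ over this interval is attained at an endpoint.
\item[\textbf{(P5)}] If $\mu\le\mu_\infty$, then each $\omega$-limit set is a cycle or a Cantor set on which $F$ is conjugate to the dyadic adding machine. If $\mu>\mu_\infty$, then $F$ has positive topological entropy.
\end{enumerate}

\section{Unpredictable solutions of the logistic map}

In this section we describe all unpredictable solutions of (\ref{logistic}). For an orbit $\eta$ and an integer $t$, put $r(t)=\sup_j|\eta_{j+t}-\eta_j|$.

\begin{theorem} \label{orbits}
An orbit $\eta$ is unpredictable if and only if it is Poisson stable and not almost periodic. In this case $\inf_{t\ge1}r(t)>0$. Unpredictable orbits exist if and only if $\mu>\mu_\infty$.
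\end{theorem}

\noindent \textbf{Proof.} By Lemma \ref{elem}(iii), the first two assertions will follow if we show that a Poisson stable orbit with $\inf_{t\ge1}r(t)=0$ is almost periodic. We may assume that $\eta$ is not periodic. Let $X$ be the closure of $\{\eta_j:j\in\mathbb Z\}$, so that $F(X)\subset X$ and $r(t)=\max_{x\in X}|F^t(x)-x|$.

If $x,y\in X$ and $F(x)=F(y)$, then $|x-y|\le2r(t)$ for all $t\ge1$. Hence $F$ is injective on $X$. If $X$ contained a nondegenerate interval, all iterates would be monotone on it. By (P1), some $\eta_j$ would lie in $\mathcal A$, and $\eta$ would be periodic. Thus $X$ is totally disconnected.

We now argue as in \cite{GM}. Given $\delta>0$, split $X$ into finitely many disjoint compact pieces of diameter less than $\delta$. Choose $t\ge1$ with $r(t)$ smaller than all distances between different pieces. Then $F^t$ maps each piece into itself, and so $r(nt)<\delta$ for all $n\in\mathbb Z$. Therefore $\eta$ is almost periodic.

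The terms of a Poisson stable orbit lie in the $\omega$-limit set of $\eta_0$. If $\mu\le\mu_\infty$, such an orbit is almost periodic by (P5). If $\mu>\mu_\infty$, then by (P5) and the variational principle, $\Omega$ carries an ergodic $T$-invariant probability measure of positive entropy. Almost every $\eta$ is Poisson stable and has shifts dense in the support of this measure. Such an $\eta$ is not almost periodic, since otherwise the shift on the support would be equicontinuous and would have zero entropy. $\square$

\begin{corollary} \label{recognition}
A non-periodic Poisson stable orbit is unpredictable, except possibly when $c$ is a recurrent point and the orbit lies in the closure of $\{F^n(c):n\ge0\}$.
\end{corollary}

\noindent \textbf{Proof.} Suppose that $\eta$ is almost periodic and not periodic. The set $X$ above is then minimal, so it suffices to show that $c\in X$. If not, choose $t\ge1$ with $r(t)<\operatorname{dist}(c,X)$. The intervals between $\eta_j$ and $\eta_{j+t}$ do not contain $c$. Thus either $\eta_0=\eta_t$ or (P1) applies to the interval between these points. In both cases $\eta_0\in\mathcal A$, a contradiction. $\square$

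\medskip

The next lemma will be needed in Section \ref{gaps}. Its proof follows Guckenheimer's analysis of closest returns \cite{Gu}.

\begin{lemma} \label{deriv}
Suppose that all cycles in $[0,1]$ are repelling. Then for every $x\in[0,1]$ with $x\ne c$ there is $n\ge1$ such that $|(F^n)'(x)|>1$.
\end{lemma}

\noindent \textbf{Proof.} For $n\ge1$ let
$$W_n=\{x\in[0,1]:\ |F^n(x)-c|<|F^j(x)-c|\ \text{ for } 0\le j<n\}.$$
This is an open subset of $(0,1)$ on which $(F^n)'$ has no zero. We prove by induction on $n$ that $|(F^n)'|>1$ on $W_n$.

Let $z$ be an endpoint of a component of $W_n$. At $z$ the defining inequalities hold in the weak form, and at least one is an equality. Let $j<n$ be the least index with $|F^j(z)-c|=|F^n(z)-c|$. Then $j=0$ or $z\in W_j$, and so $|(F^j)'(z)|\ge1$.

The point $w=F^n(z)$ equals $F^j(z)$ or $1-F^j(z)$. Both $F$ and $|F'|$ are symmetric about $c$. Hence $F^{n-j}(w)=w$, and
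$$|(F^n)'(z)|=|(F^{n-j})'(w)|\,|(F^j)'(z)|>1.$$
This holds at both endpoints of the component, and (P4) completes the induction.

Now let $x\ne c$. If some iterate of $x$ is strictly closer to $c$ than $x$ is, and $n$ is the first such time, then $x\in W_n$. Otherwise (P3) applies. $\square$

\section{Relay functions with a spectral gap} \label{gaps}

For $\eta\in[0,1]^{\mathbb Z}$ put $\zeta_j=j+\eta_j$, and let $\chi_\eta$ be the indicator function of $\bigcup_j(\zeta_{2j},\zeta_{2j+1}]$. For even $i$ we have $\chi_{T^i\eta}=\chi_\eta(\cdot+i)$. Whenever two sequences $\eta,\eta'$ are given, we write
$$D_j=\eta_j-\eta_j',\qquad u=\chi_\eta-\chi_{\eta'}.$$
On $(j,j+1)$ the function $u$ has constant sign and is supported between $j+\eta_j$ and $j+\eta_j'$. Moreover,
\begin{equation} \label{mass}
\int_j^{j+1}u(t)\,dt=(-1)^{j+1}D_j,\qquad \int_j^{j+1}|u(t)|\,dt=|D_j|.
\end{equation}

We use the Fourier transform $\widehat h(\xi)=\int e^{-i\xi t}h(t)\,dt$. Let $\sigma$ be a measure with $\sup_j|\sigma|([j,j+1])<\infty$; bounded functions are regarded as such measures. An open interval $I$ is a \textit{gap} of $\sigma$ if $h*\sigma=0$ for every Schwartz function $h$ such that $\widehat h$ has compact support in $I$. Equivalently, $I$ is disjoint from the \textit{spectrum} of $\sigma$, the support of the distribution $\widehat\sigma$.

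The following uniqueness property is classical. We include the short proof.

\begin{lemma} \label{unique}
If $\sigma$ has a gap and $|\sigma|([j,j+1])\le Ce^{-aj}$ for some $C,a>0$ and all large $j$, then $\sigma=0$.
\end{lemma}

\noindent \textbf{Proof.} Let $(\xi_0-b,\xi_0+b)$ be a gap, and let $h$ be a Schwartz function with $\widehat h$ supported in $(-b/2,b/2)$. The function
$$H(\xi)=\int e^{-i\xi t}h(t)\,d\sigma(t)$$
is continuous for $0\le\operatorname{Im}\xi<a$ and holomorphic for $0<\operatorname{Im}\xi<a$. The gap gives $H(\xi)=0$ for real $\xi$ with $|\xi-\xi_0|<b/2$. By the reflection principle $H\equiv0$, so the finite measure $h\sigma$ is zero. We can choose $h$ to be nonzero at any given point, and therefore $\sigma=0$. $\square$

\medskip

The main step of the paper is the next theorem.

\begin{theorem} \label{key}
For every open interval $I\neq\emptyset$ there is $\varepsilon>0$, depending only on $I$ and $\mu$, with the following property. If $\eta,\eta'\in\Omega_Y$, if $I$ is a gap of $\chi_\eta-\chi_{\eta'}$, and if $|\eta_j-\eta'_j|\le\varepsilon$ for all large $j$, then $\eta=\eta'$.
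\end{theorem}

\noindent \textbf{Proof.} We may assume that $Y\ne\emptyset$, so that $\mu>1$. An even shift of both orbits only translates $u$. Hence we may also assume that the bound on $D_j$ holds for all $j\ge0$.

\medskip
\noindent\textit{Case 1: some cycle in $[0,1]$ is not repelling.} The interval $U$ of (P2) is disjoint from $Y$. Take $0<\varepsilon<\operatorname{dist}(c,Y)$, and suppose that $D_0\neq0$. For $j\ge0$, the closed interval $J_j$ between $\eta_j$ and $\eta_j'$ does not contain $c$. Thus $F^j$ maps $J_0$ monotonically onto $J_j$, and $J_0\subset\mathcal A$ by (P1).

Only countably many points are eventually periodic, so by (P2) some $J_n$ meets $U$. The endpoints of $J_n$ are not in $U$, and hence $c\in U\subset J_n$, which is a contradiction. Therefore $D_j=0$ for all $j\ge0$. Lemma \ref{unique} gives $u=0$, that is, $\eta=\eta'$.

\medskip
\noindent\textit{Case 2: all cycles in $[0,1]$ are repelling.} Choose $\xi_0$ and $b>0$ with $(\xi_0-2b,\xi_0+2b)\subset I$. Suppose that the assertion is false. Then for each $k\in\mathbb N$ there are distinct orbits $\eta,\eta'$ such that $I$ is a gap of $u$ and $|D_j|\le1/k$ for $j\ge0$. These orbits, and the objects $N$, $G$, $m$ below, depend on $k$. All limits are taken as $k\to\infty$.

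\medskip
\noindent\textit{Step 1: choice of a time.} Since $u\ne0$, Lemma \ref{unique} and (\ref{mass}) provide an integer $N\ge k$ with $|D_N|\ge e^{-N/k}$. Put
$$G(t)=e^{-(t-N)^2/(2N)},\qquad G_j=\max_{j\le t\le j+1}G(t),$$
and let $m\in\mathbb Z$ maximize $|D_j|G_j$. As $G_N=1$, we have
\begin{equation} \label{lower}
|D_m|G_m\ge e^{-N/k}.
\end{equation}
Since $|D_m|\le1$, it follows that $G_m\ge e^{-N/k}$, and so $|m-N|\le N\sqrt{2/k}+1$. Thus $(m-N)/N\to0$ and $m\to\infty$. The identity
$$\frac{G(m+t)}{G(m)}=\exp\Big(-\frac{t(m-N)}{N}-\frac{t^2}{2N}\Big)$$
now shows that
\begin{equation} \label{flat}
G(m+t)/G_m\to1\ \text{ uniformly on compact sets},\qquad G_{m+j}/G_m\to1\ \text{ for each } j.
\end{equation}

\noindent\textit{Step 2: passage to the variational equation.} By the choice of $m$, we have $|D_{m+j}/D_m|\le G_m/G_{m+j}$. Passing to a subsequence, we may assume that for every $j\in\mathbb Z$,
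$$\eta_{m+j}\to x_j,\qquad D_{m+j}/D_m\to v_j.$$
Because $m+j\ge0$ for large $k$, we also have $\eta'_{m+j}\to x_j$. The sequence $\{x_j\}$ is an orbit. From (\ref{flat}) and the identity $D_{j+1}=\mu(1-\eta_j-\eta_j')D_j$ we obtain
\begin{equation} \label{var}
v_{j+1}=F'(x_j)v_j,\qquad |v_j|\le v_0=1,\qquad j\in\mathbb Z.
\end{equation}

Consider the measures
$$d\sigma_k(t)=\frac{(-1)^{m+1}}{D_mG_m}\,G(m+t)\,u(m+t)\,dt.$$
By (\ref{mass}) and the choice of $m$, we have $|\sigma_k|([j,j+1])\le1$ for all $j$ and $k$. On $[j,j+1]$ the support of $\sigma_k$ shrinks to the point $j+x_j$. The mass of $\sigma_k$ there has constant sign and tends to $(-1)^jv_j$, by (\ref{mass}) and (\ref{flat}). Consequently, $\int h\,d\sigma_k\to\int h\,d\sigma$ for every Schwartz function $h$, where
$$\sigma=\sum_{j\in\mathbb Z}(-1)^jv_j\,\delta_{j+x_j}$$
and $\delta_y$ is the unit mass at $y$.

\medskip
\noindent\textit{Step 3: the limit has a gap.} Let $h$ be a Schwartz function with $\widehat h$ supported in $(\xi_0-b,\xi_0+b)$, and let $s\in\mathbb R$. Denote by $P_N$ the normal distribution with mean $0$ and variance $1/N$. Then $G(t)=\int e^{i\xi(t-N)}\,dP_N(\xi)$, and hence
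$$\int h(s-t)G(m+t)u(m+t)\,dt=\int e^{i\xi(m-N)}\Big(\int h(s-t)e^{i\xi t}u(m+t)\,dt\Big)dP_N(\xi).$$
The inner integral equals $e^{i\xi s}(h^\xi*u)(m+s)$, where $h^\xi(t)=e^{-i\xi t}h(t)$. For $|\xi|\le b$ the Fourier transform of $h^\xi$ is supported in $I$, so the inner integral is zero. For all $\xi$ its modulus is at most $\|h\|_{L^1}$. Since $P_N(|\xi|>b)\le2e^{-Nb^2/2}$, inequality (\ref{lower}) yields
$$|(h*\sigma_k)(s)|\le2\|h\|_{L^1}\,e^{N/k-Nb^2/2}\to0.$$
Thus $h*\sigma=0$, and $(\xi_0-b,\xi_0+b)$ is a gap of $\sigma$.

\medskip
\noindent\textit{Step 4: the contradiction.} By (\ref{var}), $|(F^n)'(x_0)|=|v_n|\le1$ for all $n\ge1$. Lemma \ref{deriv} forces $x_0=c$. Then $F'(x_0)=0$, and $v_j=0$ for all $j\ge1$. So $\sigma$ is supported in $(-\infty,1/2]$, and $\sigma=0$ by Lemma \ref{unique}. But $\sigma(\{1/2\})=v_0=1$. $\square$

\section{Unpredictable functions}

Fix $d_1,d_2\in\mathbb R^p$. For $\eta\in[0,1]^{\mathbb Z}$, the relay function of \cite{AF17} is
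$$\nu_\eta(t)=\begin{cases} d_1, & \zeta_{2j}<t\le\zeta_{2j+1},\ j\in\mathbb Z,\\ d_2, & \zeta_{2j-1}<t\le\zeta_{2j},\ j\in\mathbb Z.\end{cases}$$
Let $K$ be an integrable function on $\mathbb R$ whose values are real $q\times p$ matrices, and put $\kappa(t)=K(t)(d_1-d_2)$. We study the function
\begin{equation} \label{phi}
\phi^\eta(t)=\int_{-\infty}^\infty K(t-s)\nu_\eta(s)\,ds=\Big(\int_{-\infty}^\infty K(s)\,ds\Big)d_2+(\kappa*\chi_\eta)(t).
\end{equation}
If $\kappa=0$ almost everywhere, then $\phi^\eta$ is constant. We therefore assume that
\begin{enumerate}
\item[\textbf{(C)}] $\kappa$ is nonzero on a set of positive measure.
\end{enumerate}

The functions $\phi^\eta$ are uniformly bounded. They are uniformly equicontinuous, because $\|\phi^\eta_t-\phi^\eta\|_\infty\le\|\kappa_t-\kappa\|_{L^1}$. By dominated convergence and compactness, the map $\eta\mapsto\phi^\eta$ is uniformly continuous from $[0,1]^{\mathbb Z}$ to the Bebutov space, that is, for uniform convergence on compact sets. Also,
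\begin{equation} \label{equiv}
\phi^{T^i\eta}=\phi^\eta(\cdot+i)\quad\text{for even } i.
\end{equation}

By (C), some component $\kappa_1$ of $\kappa$ has a Fourier transform without zeros on an open interval $I$. Let $h$ be a Schwartz function such that $\widehat h$ has compact support in $I$. Wiener's lemma \cite[Chapter VIII]{Katz} gives $w\in L^1$ with $h=w*\kappa_1$. Hence $\phi^\eta=\phi^{\eta'}$ implies that $I$ is a gap of $\chi_\eta-\chi_{\eta'}$. From now on, $\varepsilon$ is the number which Theorem \ref{key} assigns to this interval.

\begin{lemma} \label{backward}
For each $\delta\in(0,\varepsilon]$ there is $\beta=\beta(\delta)>0$ with the following property. If $\eta,\eta'\in\Omega_Y$ satisfy $\|\phi^\eta-\phi^{\eta'}\|_\infty\le\beta$ and $|\eta_n-\eta'_n|\le\beta$ for some $n$, then $|\eta_j-\eta'_j|\le\delta$ for all $j\le n$.
\end{lemma}

\noindent \textbf{Proof.} We claim that there is $L\in\mathbb N$ such that, for all $\eta,\eta'\in\Omega_Y$ and $n\in\mathbb Z$,
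\begin{equation} \label{step}
\|\phi^\eta-\phi^{\eta'}\|_\infty\le1/L\ \text{ and }\ \max_{n<j\le n+L}|D_j|\le\delta\quad\Longrightarrow\quad|D_n|\le\delta.
\end{equation}
Otherwise there is a counterexample for each $L$, and by (\ref{equiv}) we may take $n\in\{0,1\}$. A subsequence of the counterexamples, with a fixed $n$, converges to a pair in $\Omega_Y$ for which $\phi^\eta=\phi^{\eta'}$, $|D_j|\le\delta$ for all $j>n$, and $|D_n|\ge\delta$. This contradicts Theorem \ref{key}.

Put $\beta=\min\{1/L,\,4^{-L}\delta\}$. Since $|D_{j+1}|\le4|D_j|$, the inequality $|D_n|\le\beta$ gives $|D_j|\le\delta$ for $n\le j\le n+L$. Backward induction by means of (\ref{step}) completes the proof. $\square$

\begin{lemma} \label{finite}
If $\eta,\eta'\in\Omega_Y$ are distinct and $\phi^\eta=\phi^{\eta'}$, then $|\eta_n-\eta_n'|>\beta(\varepsilon)$ for all large $n$. In particular, at most $1+1/\beta(\varepsilon)$ orbits in $\Omega_Y$ produce the same function (\ref{phi}).
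\end{lemma}

\noindent \textbf{Proof.} If $|D_n|\le\beta(\varepsilon)$ for arbitrarily large $n$, then $|D_j|\le\varepsilon$ for all $j$ by Lemma \ref{backward}, and $\eta=\eta'$ by Theorem \ref{key}. For the second assertion, take finitely many distinct orbits with the same function. At a sufficiently large time their terms are points of $[0,1]$ at mutual distances greater than $\beta(\varepsilon)$. $\square$

\medskip

We can now prove the main result.

\begin{theorem} \label{main}
Let $\mu\in(0,4]$, let $\eta$ be any orbit of (\ref{logistic}), and let $K$ be any integrable kernel satisfying (C). The following are equivalent.
\begin{enumerate}
\item[\textbf{(i)}] The function $\phi=\phi^\eta$ is unpredictable.
\item[\textbf{(ii)}] The sequence $\eta$ is unpredictable.
\item[\textbf{(iii)}] The sequence $\eta$ is Poisson stable and not almost periodic.
\end{enumerate}
If these conditions hold, then
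\begin{equation} \label{nonrigid}
\liminf_{t\to\infty}\|\phi_t-\phi\|_\infty>0,
\end{equation}
so that separation occurs along every return sequence. Orbits satisfying the conditions exist if and only if $\mu>\mu_\infty$.
\end{theorem}

\noindent \textbf{Proof.} The equivalence of (ii) and (iii) and the last assertion are contained in Theorem \ref{orbits}.

Assume (iii). Then $\eta\in\Omega_Y$, and $r_0=\inf_{t\ge1}r(t)$ is positive. By Lemma \ref{elem}(i) and (\ref{equiv}), the function $\phi$ is Poisson stable. In view of Lemma \ref{elem}(iii), it remains to prove (\ref{nonrigid}). Put $\delta=\min\{\varepsilon,r_0/2\}$ and $\beta=\beta(\delta)$.

Suppose that $t_n\to\infty$ and $\|\phi_{t_n}-\phi\|_\infty\to0$. Write $t_n=i_n+\theta_n$, with $i_n$ even and $0\le\theta_n<2$. Passing to a subsequence, we may assume that $i_n$ is strictly increasing and that both $\theta_n$ and $\eta_{i_n}$ converge. For the positive even integer $i=i_{n+1}-i_n$ we have
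$$\|\phi_i-\phi\|_\infty\le\|\phi_{t_{n+1}}-\phi\|_\infty+\|\phi_{t_n}-\phi\|_\infty+\|\phi_{\theta_{n+1}}-\phi_{\theta_n}\|_\infty.$$
Fix $n$ so large that the right-hand side is less than $\beta$ and $|\eta_{i_n+i}-\eta_{i_n}|<\beta$. By Lemma \ref{elem}(ii), there are arbitrarily large $j$ with $|\eta_{j+i}-\eta_j|<\beta$. Lemma \ref{backward}, applied to $T^i\eta$ and $\eta$, gives $r(i)\le\delta<r_0$. This contradiction proves (\ref{nonrigid}) and (i).

Conversely, assume (i). We use (\ref{equiv}) and the uniform continuity of $\eta\mapsto\phi^\eta$. If $\eta$ were almost periodic, the translates of $\phi$ would be precompact in the supremum norm, contrary to Lemma \ref{elem}(iii). If the iterates of $\eta_0$ converged to a cycle of period $\ell$, then $\phi(s+2\ell)-\phi(s)\to0$ as $s\to\infty$, and $\phi$ would be periodic by Lemma \ref{elem}(ii). Thus $\eta$ is not almost periodic, and $\eta\in\Omega_Y$.

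It remains to show that $\eta$ is Poisson stable. The set $Z=\{\eta'\in\Omega_Y:\phi^{\eta'}=\phi\}$ contains $\eta$ and is finite by Lemma \ref{finite}. Take a return sequence $\{i_n\}$ of $\phi$ consisting of even integers. Passing to a subsequence, we may assume that
$$R\eta'=\lim_{n\to\infty}T^{i_n}\eta'$$
exists for each $\eta'\in Z$. By (\ref{equiv}), $R$ maps $Z$ into itself, and by Lemma \ref{finite} it is injective. Hence $R^s\eta=\eta$ for some $s\ge1$. Each $R\eta'$ belongs to the $\omega$-limit set of $\eta'$ under $T$, and $\omega$-limit sets are closed and invariant. It follows that $\eta=R^s\eta$ belongs to its own $\omega$-limit set, which means that it is Poisson stable. $\square$

\medskip

Theorem 5.1 of \cite{AF17} is the implication (ii) $\Rightarrow$ (i) for the kernel $e^{-\gamma t}$ on $t\ge0$ and for the orbit built there. A different choice of kernels gives the following.

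\begin{corollary} \label{band}
If $\eta$ is an unpredictable orbit and $d_1\ne d_2$, then the spectrum of $\nu_\eta$ is the whole real line. For any $0\le a<b$, the orbit generates a real unpredictable function with spectrum in $\{a\le|\xi|\le b\}$. This function extends to an entire function of exponential type.
\end{corollary}

\noindent \textbf{Proof.} Take a nonzero real Schwartz function $h$ with $\widehat h$ supported in $\{a<|\xi|<b\}$. By Theorem \ref{main}, $h*\chi_\eta$ is unpredictable, and in particular nonconstant. Its spectrum is compact, so it is entire of exponential type. Since $a$ and $b$ are arbitrary and the spectrum of a real function is symmetric, $\nu_\eta$ has no gap. $\square$

\medskip

The next theorem shows that equation (\ref{logistic}) cannot be dropped from the implication (ii) $\Rightarrow$ (i). The construction is in the spirit of the high-pass signals of Logan \cite{Logan}. Non-periodic perturbations of the integers with a spectral gap also appear in \cite{KL}.

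\begin{theorem} \label{sharp}
There is an unpredictable sequence $\lambda\in(0,1)^{\mathbb Z}$ such that $\phi^\lambda$ is constant for every Schwartz kernel $K$ with $\widehat K$ supported in $(-2,2)$.
\end{theorem}

\noindent \textbf{Proof.} Take an unpredictable orbit $\eta$ and a nonzero Schwartz function $h$ with $\widehat h$ supported in $[1/2,1]$ and $\|h\|_{L^1},\|h'\|_{L^1}\le1/10$. Let $g=h*\chi_\eta$, so that $|g|,|g'|\le1/10$. Regarded as a function with values in $\mathbb R^2$, it is Poisson stable and satisfies (\ref{nonrigid}), by Theorem \ref{main}. Put
$$\theta(t)=\pi t-2\operatorname{Arg}(1+g(t)).$$
Then $\theta'\ge\pi-2/9$ and $|\theta(t)-\pi t|\le2\arcsin(1/10)<\pi/4$. So the equation $\theta(j+\lambda_j)=\pi(j+1/2)$ defines a unique $\lambda_j\in(1/4,3/4)$, and
$$\chi_\lambda=\tfrac12(1-\operatorname{sgn}\cos\theta)\quad\text{almost everywhere}.$$

The function $(1+g)^{-1}=\sum_{n\ge0}(-g)^n$ has spectrum in $[0,\infty)$. Therefore $e^{i\theta}=e^{i\pi t}(1+\overline g)/(1+g)$ and all its positive powers have spectrum in $[\pi-1,\infty)$. The negative powers have spectrum in $(-\infty,1-\pi]$. The Fej\'er means of $\operatorname{sgn}\cos x$ have no constant term and converge boundedly away from the jumps. Hence $(-2,2)$ is a gap of $\operatorname{sgn}\cos\theta$, and $\phi^\lambda$ is constant for the stated kernels.

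Let $\{i_n\}$ be a return sequence of $g$ consisting of even integers. It is also a return sequence of $\lambda$. Suppose that $\sup_j|\lambda_{j+i_n}-\lambda_j|\to0$. By (\ref{nonrigid}), we can choose even integers $e_n$ and a subsequence along which $g_{e_n}$ and $g_{e_n+i_n}$ converge, uniformly on compact sets, to different functions $f_1$ and $f_2$. We may also assume that $T^{e_n}\lambda$ converges to some $\lambda^*$, and then $T^{e_n+i_n}\lambda\to\lambda^*$ as well. The functions $f_1,f_2$ are bounded by $1/10$, have spectrum in $[1/2,1]$, and satisfy
$$\operatorname{Arg}(1+f_1)=\operatorname{Arg}(1+f_2)\quad\text{at all points } j+\lambda_j^*.$$

The bounded function $w=\operatorname{Im}\big[(1+f_1)(1+\overline{f_2})\big]$ has spectrum in $[-1,1]$. It thus extends to an entire function with $|w(z)|\le Ce^{|\operatorname{Im}z|}$. It has a zero in every interval $(j,j+1)$, and Jensen's formula gives $w\equiv0$. So $(1+f_1)/(1+f_2)$ is real. Its spectrum is symmetric and lies in $[0,\infty)$, and therefore it is a constant $a$. Now $f_1-af_2=a-1$, and the left-hand side has spectrum in $[1/2,1]$. Hence $a=1$ and $f_1=f_2$, a contradiction. By Lemma \ref{elem}(iii), $\lambda$ is unpredictable. $\square$

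\section{Unpredictable solutions of differential equations}

Consider the system with output
\begin{equation} \label{system}
x'(t)=Ax(t)+\nu_\eta(t),\qquad y(t)=Bx(t),
\end{equation}
where $\eta$ is an orbit of (\ref{logistic}), the $p\times p$ matrix $A$ has no eigenvalue on the imaginary axis, and $B$ is a $q\times p$ matrix. The system has a unique solution bounded on $\mathbb R$. Corollary 5.1 of \cite{AF17} transfers unpredictability from $x$ to $y$ when $B$ is square and nonsingular. We can treat every $B$, and in particular a single coordinate.

\begin{theorem} \label{ode}
Let $y$ be the output of the bounded solution of (\ref{system}), and put $d=d_1-d_2$. If $BA^jd=0$ for $j=0,\ldots,p-1$, then $y$ is constant. Otherwise $y$ is unpredictable if and only if $\eta$ is Poisson stable and not almost periodic.
\end{theorem}

\noindent \textbf{Proof.} The bounded solution is $\Gamma*\nu_\eta$, where the Green function $\Gamma$ is integrable and $\widehat\Gamma(\xi)=(i\xi-A)^{-1}$. Thus $y$ has the form (\ref{phi}) with $\widehat\kappa(\xi)=B(i\xi-A)^{-1}d$. By the expansion at infinity and the Cayley--Hamilton theorem, this rational function vanishes identically if and only if $BA^jd=0$ for $j=0,\ldots,p-1$. The assertion follows from Theorem \ref{main}. $\square$

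\medskip

As an example, take the three-dimensional system of \cite[Section 6]{AF17}, in which
$$A=\begin{pmatrix}-3&0&-1\\-2&1&-2\\-2&4&-4\end{pmatrix},\qquad d_1=(-1,1,2),\qquad d_2=(3,1,-1).$$
The eigenvalues of $A$ are $-1$, $-2$ and $-3$. The vectors $d=(-4,0,3)$, $Ad=(9,2,-4)$ and $A^2d=(-23,-8,6)$ have determinant $2$. Hence, for every $\mu>\mu_\infty$ and every unpredictable orbit, each nontrivial linear combination of the coordinates of the bounded solution is unpredictable. For $\mu\le\mu_\infty$, no orbit makes any such combination unpredictable.

\section{Conclusion}

For relay functions driven by the logistic map, unpredictability of the convolution depends on the orbit alone, provided that the kernel does not annihilate the jump of the relay. It holds exactly for the Poisson stable orbits which are not almost periodic, and these exist exactly beyond the Feigenbaum parameter. Among the orbits which do not converge to a cycle, any band of frequencies determines the orbit up to a bounded number of possibilities. Theorem \ref{sharp} shows that arbitrary unpredictable switching sequences can lose their unpredictability under convolution. Corollary \ref{recognition} answers, for the logistic map, the request in \cite{AF17} for a criterion of unpredictability: outside at most one minimal set, it is enough to check Poisson stability and non-periodicity.

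The constants in Theorem \ref{key} and Lemma \ref{backward} come from compactness, and we have no explicit bounds for them. Lemma \ref{deriv} uses the symmetry of the map and the minimum principle. We leave open whether Theorem \ref{main} holds for interval maps with several critical points.

\begin{thebibliography}{99}

\bibitem{Agmon} Agmon S. Sur les s\'eries de Dirichlet. Ann Sci \'Ecole Norm Sup 1949;66:263--310.

\bibitem{AF16} Akhmet M, Fen MO. Unpredictable points and chaos. Commun Nonlinear Sci Numer Simulat 2016;40:1--5.

\bibitem{AF17} Akhmet M, Fen MO. Poincar\'e chaos and unpredictable functions. arXiv:1608.07301.

\bibitem{AFseq} Akhmet M, Fen MO. Unpredictable sequences and Poincar\'e chaos. arXiv:1704.06963.

\bibitem{AFTZ} Akhmet M, Fen MO, Tleubergenova M, Zhamanshin A. Unpredictable solutions of linear differential equations. arXiv:1811.10392.

\bibitem{AT} Akhmet MU, Tilessov N. Integral of an alpha unpredictable function. arXiv:2608.09809.

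\bibitem{BMS} Baladi V, Marmi S, Sauzin D. Natural boundary for the susceptibility function of generic piecewise expanding unimodal maps. arXiv:1205.5226.

\bibitem{BS} Breuer J, Simon B. Natural boundaries and spectral theory. arXiv:1002.0823.

\bibitem{BHM} Broomhead DS, Huke JP, Muldoon MR. Linear filters and non-linear systems. J Roy Statist Soc Ser B 1992;54:373--382.

\bibitem{CE} Collet P, Eckmann J-P. Iterated maps on the interval as dynamical systems. Boston: Birkh\"auser; 1980.

\bibitem{FF} Fen MO, Tokmak Fen F. Unpredictable solutions of quasilinear systems with discontinuous right-hand sides. arXiv:2111.00114.

\bibitem{GM} Glasner S, Maon D. Rigidity in topological dynamics. Ergodic Theory Dynam Systems 1989;9:309--320.

\bibitem{Gu} Guckenheimer J. Sensitive dependence to initial conditions for one dimensional maps. Commun Math Phys 1979;70:133--160.

\bibitem{Katz} Katznelson Y. An introduction to harmonic analysis. 3rd ed. Cambridge: Cambridge University Press; 2004.

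\bibitem{KL} Kolountzakis MN, Lev N. On non-periodic tilings of the real line by a function. Int Math Res Not 2016;2016:4588--4601.

\bibitem{Logan} Logan BF. Properties of high-pass signals. Thesis, Columbia University; 1965.

\bibitem{dMvS} de Melo W, van Strien S. One-dimensional dynamics. Berlin: Springer; 1993.

\bibitem{Miller} Miller A. Unpredictable points and stronger versions of Ruelle--Takens and Auslander--Yorke chaos. Topology Appl 2019;253:7--16.

\bibitem{TD} Thakur R, Das R. Strongly Ruelle--Takens, strongly Auslander--Yorke and Poincar\'e chaos on semiflows. Commun Nonlinear Sci Numer Simulat 2020;81:105018.

\end{thebibliography}

\end{document}
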